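\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\DM}{\operatorname{DM}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title[The fundamental ideal on singular schemes]
{Powers of the fundamental ideal on singular schemes}
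\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a noetherian local $\Z[1/2]$-algebra of dimension $d$. We prove that a Witt class in $I^n(R)$ which vanishes over every residue field is zero whenever $d<2^{n-1}$, whatever the singularities of $R$. This fails for an ordinary double point of dimension $2^{n-1}$. For singular varieties in characteristic $0$ and $n\ge d+2$, we also prove blow-up descent and homotopy invariance for the Zariski cohomology of $I^n/I^{n+1}$, and of $I^n$ when there are no real points.
\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a local ring in which $2$ is a unit, and let $I^n(R)$ be the $n$th power of the fundamental ideal of its Witt ring $W(R)$. If $R$ is regular, the Gersten conjecture describes $W(R)$ in terms of the residue fields of $R$. It is a theorem when $R$ contains a field \cite{BGPW} or is unramified \cite{Jac18}. In this paper we show that a large part of this description survives for arbitrary singularities, once we pass to a suitable power of $I$.

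Some restriction is needed. Karoubi, Schlichting and Weibel \cite{KSW} proved that Witt groups of singular schemes are homotopy invariant, but they also showed that a node contributes an extra summand $\Z/2$. Such classes need not be visible over any field. Write
\[
N(R)=\ker\Bigl(W(R)\to\prod_{\mathfrak p\in\Spec R}W(\kappa(\mathfrak p))\Bigr).
\]
For regular $R$, specialization along a chain of discrete valuations shows that $N(R)$ is the kernel of restriction to the fraction field. So $N(R)=0$ is the form taken by Gersten injectivity for a general ring. Our first theorem determines exactly how deep $N(R)$ can reach into the $I$-adic filtration in each dimension. The answer is logarithmic.

\begin{theorem}\label{thm:inj}
Let $n\ge1$.\\
(i) If $R$ is a noetherian local $\Z[1/2]$-algebra with $\dim R<2^{n-1}$, then the map
\[
I^n(R)\longrightarrow\prod_{\mathfrak p\in\Spec R}I^n(\kappa(\mathfrak p))
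\]
is injective.\\
(ii) Let $k$ be a field of characteristic not $2$ with $I^n(k)\ne0$. There is a hypersurface over $k$ of dimension $2^{n-1}$ with an ordinary double point whose local ring $R$ has the following property: some $n$-fold Pfister form over $R$ is hyperbolic over every residue field, but is not hyperbolic.
\end{theorem}

For $n=1$ the hypersurface in (ii) is a nodal cubic curve. For $n=2$ it is an instance of the failure of injectivity for Brauer groups of normal surfaces, studied in \cite[\S1]{BrauerII}. For $n\ge3$ the ring $R$ is even factorial.

\begin{corollary}\label{cor:squares}
Let $R$ be a noetherian local $\Z[1/2]$-algebra with $\dim R<2^j$.\\
(i) We have $N(R)^{j+1}=0$ and $2^jN(R)=0$.\\
(ii) A unit of $R$ is a sum of $2^j$ squares if and only if it is a sum of $2^j$ squares in every residue field of $R$.
\end{corollary}

Part (ii) is false in dimension $2^j$; see Example \ref{ex:real}. It may be compared with Mah\'e's bounds \cite{Mahe} for algebras over a real closed field, which are exponential in the dimension.

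The rest of the Gersten conjecture serves to compute the Zariski cohomology of the sheaves $\cI^n$ associated with $I^n$. On a singular variety one would like to reduce that computation to the smooth case by resolving singularities. Our second theorem allows this for large $n$. A \emph{variety} is a separated scheme of finite type over a field.

\begin{theorem}\label{thm:descent}
Let $X$ be a variety of dimension at most $d$ over a field of characteristic $0$, and let $n\ge d+2$. Let $\cF$ be $\cI^n/\cI^{n+1}$. If no residue field of $X$ is formally real, we may also take $\cF=\cI^n$.\\
(i) Let $X'\to X$ be proper, with $\dim X'\le d$, and an isomorphism outside a closed subscheme $Y\subset X$ with preimage $Y'$. Then there is a long exact sequence of Zariski cohomology groups
\[
\cdots\to H^i(X,\cF)\to H^i(X',\cF)\oplus H^i(Y,\cF)\to H^i(Y',\cF)\to\cdots.
\]
(ii) If $V\to X$ is a vector bundle with $\dim V\le d$, then $H^*(X,\cF)\cong H^*(V,\cF)$.
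\end{theorem}

The closest earlier result is due to Jacobson \cite{Jac17}, who identifies $H^*(X,\cI^n)$ with the singular cohomology of $X(\mathbb R)$ when $X$ is a real variety and $n>\dim X$. Over a general field there is no such topological model. We use instead a rigidity theorem for motivic cohomology in large weight, Theorem \ref{thm:rigid}. We do not claim that the bound in Theorem \ref{thm:descent} is optimal, although some bound is necessary (Remark \ref{rem:fails}).

The paper is organized as follows. Section \ref{sec:split} bounds the rank of a representative of a class in $N(R)$. Section \ref{sec:haupt} combines this with the Arason--Pfister Hauptsatz to prove Theorem \ref{thm:inj}(i). Section \ref{sec:node} treats the double points of part (ii). Rigidity is proved in Section \ref{sec:rigid}, and Theorem \ref{thm:descent} in Section \ref{sec:descent}.

\medskip\noindent
{\bf Notation.}
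Rings are commutative and contain $1/2$. Quadratic spaces $(V,q)$ are nondegenerate, with polar form $\beta(x,y)=q(x+y)-q(x)-q(y)$. The hyperbolic space $\HH^r$ has basis $e_1,f_1,\dots,e_r,f_r$ and form $q(\sum a_ie_i+b_if_i)=\sum a_ib_i$. A space is \emph{pointwise hyperbolic} if it is hyperbolic over every residue field.

Over a local ring, quadratic spaces are diagonalizable and satisfy Witt cancellation \cite{Baeza}. In particular, a space with trivial Witt class is hyperbolic, and $I^n$ is additively generated by the $n$-fold Pfister forms $\bigotimes_{i=1}^n\langle1,-a_i\rangle$.

\section{Pointwise hyperbolic forms}\label{sec:split}

The aim of this section is the following splitting result. It is of the same kind as Roy's theorem for stably hyperbolic forms \cite{Roy} and Wendt's for smooth algebras \cite{Wendt}. The proof uses patching in the manner of Plumstead \cite{Plumstead}.

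\begin{proposition}\label{prop:split}
Let $R$ be a noetherian ring of dimension at most $d$, and let $V$ be a pointwise hyperbolic space of rank $2r\ge2d$. Then there is an isometric embedding $\HH^{r-d}\to V$.
\end{proposition}

For an isotropic vector $e$ and a vector $w$ orthogonal to it, the Eichler transformation
\[
E(e,w)(x)=x+\beta(x,e)w-\beta(x,w)e-q(w)\beta(x,e)e
\]
is an isometry. For a ring $B$, let $G_r(B)$ be the group of isometries of $\HH^r_B$ generated by all $E(e_i,w)$ and $E(f_i,w)$, where $w$ lies in the span of the $e_l,f_l$ with $l\ne i$. The next lemma is classical; see \cite{Roy,MKV}. We include a proof because the exact bound matters.

\begin{lemma}\label{lem:trans}
If $B$ is noetherian and $r-j\ge\dim B+1$, then $G_r(B)$ acts transitively on the isometric embeddings $\HH^j\to\HH^r$.
\end{lemma}

\begin{proof}
By induction on $j$, passing to orthogonal complements, it suffices to treat $j=1$ and $r\ge\dim B+2$. We use the following form of Kronecker's theorem.

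\smallskip\noindent
$(*)$ Given $c_1,\dots,c_r\in B$, there are $\mu_2,\dots,\mu_r$ such that the ideal generated by the $c_l+\mu_lc_1$ has the same radical as $(c_1,\dots,c_r)$.

\smallskip\noindent
Indeed, prime avoidance lets us choose the $\mu_l$ in turn so that any prime which contains the first $i$ of these elements, and does not contain $c_1$, has height at least $i$. There is no prime of height $r-1$. It follows from $(*)$ that the elementary group $E_r(B)$ acts transitively on unimodular rows of length $r$ over any quotient of $B$.

Let $x=\sum a_ie_i+b_if_i$ be isotropic and unimodular. The transformation $E(e_i,\lambda f_l)$ subtracts $\lambda a_l$ from $a_i$ and adds $\lambda b_i$ to $b_l$. So $G_r(B)$ contains $E_r(B)$, acting on $a$ and contragrediently on $b$. This action preserves the ideal $\mathfrak b=(b_1,\dots,b_r)$.

Since $a$ is unimodular modulo $\mathfrak b$, we may arrange that $a\equiv(1,0,\dots,0)$ modulo $\mathfrak b$. Adding multiples of $b_1$ to $b_2,\dots,b_r$ preserves this congruence. By $(*)$ we may therefore also assume that $(b_2,\dots,b_r)$ has the same radical as $\mathfrak b$. Then $(a_1,b_2,\dots,b_r)$ is unimodular, and by $(*)$ again some row $(b_l+\lambda_la_1)_{l\ge2}$ is unimodular. After applying $E(f_1,\sum\lambda_lf_l)$ the row $b$ is unimodular, so we may assume $b=(1,0,\dots,0)$. Now $a_1=q(x)=0$, and $E(e_1,-\sum_{l\ge2}a_le_l)$ takes $x$ to $f_1$.

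Finally, let $y$ be isotropic with $\beta(y,f_1)=1$. Then $y=e_1+w-q(w)f_1$ with $w$ orthogonal to $e_1$ and $f_1$. The transformation $E(f_1,-w)$ fixes $f_1$ and takes $y$ to $e_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:split}]
Put $j=r-d$. The scheme of isometric embeddings $\HH^j\to V$ is affine and smooth over $R$. Embeddings therefore lift along nilpotent ideals and to adic completions, and we may assume that $R$ is reduced. The case $d=0$ is then clear, and we argue by induction on $d$.

The total ring of fractions of $R$ is a finite product of fields. So there is a nonzerodivisor $s$ and an isometry $V_s\cong\HH^r$ over $R_s$, which we fix. Let $\iota:\HH^j\to V_s$ be the standard embedding. By induction there is an embedding of $\HH^j$ in $V/sV$. It lifts to an embedding $\hat\iota:\HH^j\to\hat V$ over the $s$-adic completion $\hat R$.

Set $B=\hat R_s$. Since $\dim\hat R\le d$ and $s$ lies in the Jacobson radical of $\hat R$, we have $\dim B\le d-1$. Lemma \ref{lem:trans} gives $g\in G_r(B)$ with $\hat\iota=g\iota$.

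Make $B$ a topological ring by taking the $s^m\hat R$ as basic neighbourhoods of $0$. The image of $R_s$ is dense in $B$, and $E(e,w)$ is polynomial in $w$. Hence the image of $G_r(R_s)$ is dense in $G_r(B)$. On the other hand $O(\hat V)$ is an open subgroup of $O(V_B)$, because it contains every isometry in $1+s\operatorname{End}(\hat V)$. Thus $g=g_1g_2$ with $g_1\in O(\hat V)$ and $g_2\in G_r(R_s)$. The embeddings $g_1^{-1}\hat\iota$ and $g_2\iota$ agree over $B$. Since $R=\hat R\times_BR_s$, they come from an embedding over $R$.
\end{proof}

\section{Injectivity for powers of the fundamental ideal}\label{sec:haupt}

The Hauptsatz of Arason and Pfister \cite{AP} says that over a field, a form of rank less than $2^n$ whose class lies in $I^n$ is hyperbolic. It extends to local rings by lifting to a smooth ring. This device is familiar from \cite{Hoobler,Kerz,Gille,Jac18}.

\begin{lemma}\label{lem:haupt}
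Let $R$ be a local ring. If $q$ has rank less than $2^n$ and its class lies in $I^n(R)$, then $q$ is hyperbolic.
\end{lemma}

\begin{proof}
Write $q=\langle a_1,\dots,a_m\rangle$. By hypothesis there is an isometry
\begin{equation}\label{eq:isom}
\langle a_1,\dots,a_m\rangle\perp\HH^b\ \cong\
\varepsilon_1\pi_1\perp\dots\perp\varepsilon_l\pi_l\perp\HH^c,
\end{equation}
where $\varepsilon_i=\pm1$ and the $\pi_i$ are $n$-fold Pfister forms. Let $T$ be the split torus over $\Z[1/2]$ with one coordinate for each $a_i$ and for each slot of each $\pi_i$. Both sides of \eqref{eq:isom} are defined over $T$. The scheme $Z$ of isometries between them is a torsor under an orthogonal group over $T$, so it is smooth over $\Z[1/2]$.

Our data define a map $\Spec R\to Z$. It factors through a local ring $A$ of $Z$, and $q$ is extended from a form $q_A$ of rank $m$ with class in $I^n(A)$. By the Hauptsatz, $q_A$ is hyperbolic over the fraction field $K$ of $A$. The ring $A$ is regular, and either contains $\mathbb Q$ or is unramified. Hence $W(A)\to W(K)$ is injective, by \cite{BGPW} and \cite[Theorem 3.8]{Jac18}. So $q_A$ and $q$ are hyperbolic.
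\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inj}(i)]
By Proposition \ref{prop:split}, every class in $N(R)$ has a representative of rank at most $2\dim R<2^n$. If the class lies in $I^n(R)$, it is zero by Lemma \ref{lem:haupt}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:squares}]
The ideal $I(R)$ contains $2$ and $N(R)$. So both ideals in (i) lie in $N(R)\cap I^{j+1}(R)$, which is zero.

If a unit $u$ is a sum of $2^j$ squares in each residue field, the Pfister form $2^j\langle1,-u\rangle$ is pointwise hyperbolic. By Theorem \ref{thm:inj}(i) it is hyperbolic. Hence $2^j\langle1\rangle\cong2^j\langle u\rangle$, and this form represents $u$.
\end{proof}

\section{Nodes in higher dimension}\label{sec:node}

Let $k$ be a field with $I^n(k)\ne0$, and put $m=2^{n-1}$. Choose an anisotropic $n$-fold Pfister form $\varphi\otimes\langle1,-c\rangle$, where $\varphi$ is a Pfister form of rank $m$. Let $R$ be the local ring at the origin of the cubic hypersurface
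\begin{equation}\label{eq:cubic}
\varphi(y_1,\dots,y_m)=t^2(1+t).
\end{equation}
This is an ordinary double point of dimension $m$. The map
\[
\nu(v)=(y,t)=\bigl((\varphi(v)-1)v,\ \varphi(v)-1\bigr)
\]
sends $\A^m$ to \eqref{eq:cubic}. It contracts the affine quadric $S=\{\varphi=1\}$ to the origin.

The parity argument in the next proof is an elementary relative of Rost's degree formula \cite{Merkurjev}.

\begin{proposition}\label{prop:node}
The form $\varphi$ does not represent $1+t$ over $R$.
\end{proposition}

\begin{proof}
Suppose that $\varphi(f)=1+t$ with $f\in R^m$. Then $F=f\circ\nu$ is a morphism from an open neighbourhood of $S$ in $\A^m$ to $\A^m$. It satisfies $\varphi\circ F=\varphi$, and it maps $S$ to a single point $p\in S(k)$.

Let $\Gamma$ be the normalization of the closure of the graph of $F$ in $\P^m\times\P^m$. Write $\alpha,\gamma:\Gamma\to\P^m$ for the two projections, so that $\alpha$ is birational. Use coordinates $[x_0:v]$ on $\P^m$, and set
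\[
H=\{x_0=0\},\quad Q=\{\varphi(v)=cx_0^2\},\quad
g=\frac{x_0^2}{\varphi(v)-cx_0^2}.
\]
The quadric $Q$ is anisotropic. By Springer's theorem its closed points have even degree, and so do those of $T=\alpha^{-1}(Q)\cup\gamma^{-1}(Q)$.

We have $g\circ\alpha=g\circ\gamma$ and $\operatorname{div}(g)=2H-Q$. So the Cartier divisor $D=\gamma^*H-\alpha^*H$ satisfies $2D=\gamma^*Q-\alpha^*Q$. As $\Gamma$ is normal, $D$ is supported on $T$. It follows that the zero-cycle class
\[
(\gamma^*H)^m-(\alpha^*H)^m=D\cdot\sum_{i=0}^{m-1}(\gamma^*H)^i(\alpha^*H)^{m-1-i}
\]
has even degree. Since $(\alpha^*H)^m$ has degree $1$, the degree of $(\gamma^*H)^m$ is odd.

Choose $m$ hyperplanes which meet only in the point $-p$. They represent $(\gamma^*H)^m$ by a zero-cycle supported on $\gamma^{-1}(-p)$; see \cite[2.3]{Fulton}. Hence there is a closed point $x\in\Gamma$ of odd degree with $\gamma(x)=-p$. This point is not in $T$, so $g$ is regular at $\alpha(x)$, and
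\[
g(\alpha(x))=g(-p)=1/(1-c).
\]
Therefore $\alpha(x)\in S$. But then $\gamma(x)=F(\alpha(x))=p$. This is a contradiction, since $p\ne-p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inj}(ii)]
Let $\pi=\varphi\otimes\langle1,-(1+t)\rangle$. In a residue field where $t=0$ we have $1+t=1$. In any other residue field we have $1+t=\varphi(y/t)$. In both cases the Pfister form $\pi$ is isotropic, hence hyperbolic. If $\pi$ were hyperbolic over $R$, then $\varphi\cong(1+t)\varphi$ would represent $1+t$, contrary to Proposition \ref{prop:node}.
\end{proof}

\begin{example}\label{ex:real}
Take $k=\mathbb R$ and $c=-1$, and let $\varphi$ be the sum of $2^j$ squares. Then $\dim R=2^j$. The unit $1+t$ is a sum of $2^j$ squares in every residue field of $R$, but not in $R$.
\end{example}

\begin{remark}\label{rem:fails}
Let $X$ be a small neighbourhood of the origin in \eqref{eq:cubic}, and let $X'$ be its blow-up at the origin. The form $\pi$ gives a nonzero element of $H^0(X,\cI^n)$. This element vanishes at the origin. It also vanishes on $X'$, which is smooth. So Theorem \ref{thm:descent}(i) fails for $\cI^n$ in dimension $2^{n-1}$, even over nonreal fields.
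\end{remark}

\section{Rigidity in large weight}\label{sec:rigid}

From now on $k$ has characteristic $0$, and $\Lambda=\Z/2$. We write $\DM(T)$ for the category of cdh motives over $T$ with coefficients in $\Lambda$, with its six operations \cite{CD15}. If $Z\subset T$ is closed, $\Lambda_Z$ denotes the direct image of the unit object. We need the following facts.

\smallskip\noindent
(a) Motivic cohomology $R\Gamma(T,\Lambda(n))$ is homotopy invariant, satisfies cdh descent, and commutes with filtered limits of noetherian finite-dimensional schemes along affine maps. For a variety $T$ it is the cohomology of Voevodsky's motive $M(T)=\Lambda_{\tr}(T)$. See \cite{CD15,MVW}.

\smallskip\noindent
(b) There is an \'etale realization, compatible with inverse images and proper direct images \cite{CD16}. For $n\ge0$, the cone of $R\Gamma(T,\Lambda(n))\to R\Gamma_{\et}(T,\Lambda)$ is concentrated in degrees $>n$. For smooth $T$ this is Voevodsky's theorem \cite{Voevodsky}. The general case follows by cdh descent.

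\smallskip\noindent
(c) For any variety $T$, the group $\Hom(\Lambda[j],M(T))$ is the $j$th homology of the Suslin complex $\Lambda_{\tr}(T)(\Delta^\bullet)$ \cite[14.18]{MVW}.

\smallskip\noindent
(d) Let $\bar P$ be smooth and projective of pure dimension $n$, and let $E+Z$ be a simple normal crossing divisor on it. The class of the diagonal defines a perfect pairing
\[
M(\bar P-Z,E-Z)\otimes M(\bar P-E,Z-E)\longrightarrow\Lambda(n)[2n].
\]
This is Lefschetz duality for relative motives \cite[Part I, IV.2.3]{Levine}.

\smallskip\noindent
(e) Let $T$ be proper over an affine scheme which is henselian along a closed subscheme $Y$. The cohomology of a bounded complex of torsion \'etale sheaves on $T$ equals that of its restriction to the preimage of $Y$. This is proper base change combined with Gabber's affine analog \cite{Gabber}.

\smallskip
The following theorem is a motivic version of Gabber's result. Restriction isomorphisms of a similar kind, for zero-cycles over a henselian discrete valuation ring, are due to Kerz, Esnault and Wittenberg \cite{KEW} and to L\"uders \cite{Luders}.

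\begin{theorem}\label{thm:rigid}
Let $P$ be a smooth affine variety of pure dimension at most $n$. Let $Y\subset P$ be closed and nowhere dense, and let $P^h$ be the henselization of $P$ along $Y$. Then for all $m$,
\[
H^m(P^h,\Lambda(n))\cong H^m(Y,\Lambda(n)).
\]
\end{theorem}

We begin with relative classes whose support avoids $Y$. Let $\partial$ be the union of the faces of $\Delta^j$.

\begin{lemma}\label{lem:support}
Let $P$ be an affine variety and $Y\subset P$ a closed subscheme. Let $C\subset P\times\Delta^j$ be closed and disjoint from $Y\times\Delta^j$. Then every class in the image of
\begin{align*}
H^{m+j}_C(P\times\Delta^j,P\times\partial;\Lambda(n))
&\to H^{m+j}((P,Y)\times(\Delta^j,\partial);\Lambda(n))\\
&\cong H^m(P,Y;\Lambda(n))
\end{align*}
vanishes on some \'etale neighbourhood of $Y$.
\end{lemma}

\begin{proof}
Consider the open immersions $u:\Delta^j-\partial\to\Delta^j$ and $v:\Delta^j\to\P^j$, and set
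\[
\cG=v_*u_!\Lambda,\qquad \cF=v_!u_*\Lambda(j)[j].
\]
By Verdier duality, $\cF$ is the internal Hom from $\cG$ to $\Lambda(j)[j]$. The direct image of $\cG$ on $\Spec k$ is the cohomology of $(\Delta^j,\partial)$, which is $\Lambda[-j]$. By adjunction this identification corresponds to a map $\cG\to\Lambda(j)[j]$, that is, to a class $a\in H^0(\P^j,\cF)$. We use the same letters for the pullbacks of $\cF$ and $a$.

Let $J\in\DM(P)$ be the extension by zero of $\Lambda$ from $P-Y$. Let $\bar C$ be the closure of $C$ in $P\times\P^j$. The closures of the faces of $\Delta^j$ are transverse to the hyperplane at infinity, so purity gives $(1\times v)_*(J\boxtimes u_!\Lambda)\cong J\boxtimes\cG$. Since $C$ misses $Y\times\Delta^j$, a class with support in $C$ is therefore a morphism
\[
\eta:\Lambda_{\bar C}\longrightarrow J\boxtimes\cG\,(n)[m+j].
\]
By the definition of $a$, its image in $H^m(P,Y;\Lambda(n))$ is the pushforward along $\P^j$ of the composite
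\[
\Lambda\xrightarrow{\,a|_{\bar C}\,}\Lambda_{\bar C}\otimes\cF
\xrightarrow{\eta\otimes1}(J\boxtimes\cG)\otimes\cF\,(n)[m+j]
\to J\boxtimes\Lambda(n+j)[m+2j].
\]
This construction commutes with \'etale base change on $P$. So it is enough to show that $a|_{\bar C}\in H^0(\bar C,\cF)$ vanishes over some \'etale neighbourhood $P'$ of $Y$.

By purity, $u_*\Lambda$ is an iterated extension of the objects $\Lambda_\sigma(-c)[-c]$, where $\sigma$ is a face of codimension $c\le j$. Hence $\cF$ is an iterated extension of objects $\Lambda_L(w)[w]$ and $\Lambda_L(w)[w-1]$, with $L\subset\P^j$ linear and $w\ge0$. By (b), the cone of
\[
R\Gamma(\bar C_{P'},\cF)\to R\Gamma_{\et}(\bar C_{P'},\cF)
\]
is concentrated in degrees $\ge1$. So this map is bijective on $H^0$.

The colimit of the \'etale groups over all $P'$ is the cohomology of $\bar C\times_PP^h$. By (e), this is the cohomology of $\bar C\cap(Y\times\P^j)$. That scheme lies over the hyperplane at infinity, where $\cF$ is zero. So the colimit vanishes.
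\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
By (a), we must show that the colimit of the groups $H^m(P',Y;\Lambda(n))$ over the affine \'etale neighbourhoods $P'$ of $Y$ is zero. Replacing $P$ by $P'$, it suffices to kill a given class $\xi\in H^m(P,Y;\Lambda(n))$. We may assume that $\dim P=n$: multiply $P$ and $Y$ by an affine space, and restrict to the zero section at the end.

By Hironaka's theorem there are $\bar P$, $E$ and $Z$ as in (d), together with a proper map $\tilde P=\bar P-Z\to P$ which is an isomorphism over $P-Y$, such that $E-Z$ is the reduced preimage of $Y$. By cdh descent we may regard $\xi$ as a class on $(\tilde P,E-Z)$.

Put $U=\bar P-E$ and $j=2n-m$. By (d), $\xi$ is dual to an element of $\Hom(\Lambda[j],M(U,U\cap Z))$. There is no Tate twist here, because the weight equals the dimension. By (c), this element is zero if $j<0$. Otherwise it is represented by a finite correspondence $\gamma$ from $\Delta^j$ to $U$, all of whose faces lie in $U\cap Z$.

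Let $\delta\subset\tilde P\times U$ be the diagonal. The suspension of $\xi$ is the pullback, along $1\times\gamma$, of the class
\[
\Lambda_{\tr}(\tilde P\times U)\big/\Lambda_{\tr}(\tilde P\times U-\delta)
\longrightarrow\Lambda(n)[2n].
\]
Define
\[
C=\{(x,t)\in\tilde P\times\Delta^j:\ (t,x)\in\operatorname{supp}\gamma\}.
\]
The support of $\gamma$ is finite over $\Delta^j$, so it is closed in $\Delta^j\times\bar P$. Thus $C$ is closed in $\tilde P\times\Delta^j$, and it misses $E\times\Delta^j$. The correspondence $1\times\gamma$ sends both $\tilde P\times\Delta^j-C$ and $\tilde P\times\partial$ into $\tilde P\times U-\delta$. Therefore $\xi$ lifts to
\[
H^{m+j}_C(\tilde P\times\Delta^j,\tilde P\times\partial;\Lambda(n)).
\]
The map $\tilde P\to P$ is proper, and is an isomorphism over $P-Y$. So $C$ is also a closed subset of $P\times\Delta^j$, disjoint from $Y\times\Delta^j$. By excision we may replace $\tilde P$ by $P$ in the last group. Now apply Lemma \ref{lem:support}.
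\end{proof}

The next result has a rational counterpart in Soul\'e's bound on the weights in the $K$-theory of a local ring; see \cite{EM} for motivic cohomology of singular rings.

\begin{corollary}\label{cor:vanish}
Let $R$ be a local ring of a variety of dimension at most $d$. Then $H^m(R,\Lambda(n))=0$ for $m>n\ge d+1$.
\end{corollary}

\begin{proof}
After a purely transcendental extension of $k$, we may assume that $R=\cO_{X,x}$ for a closed point $x$ of a closed subvariety $X\subset\A^N$. By (a) we may assume that $X$ is reduced.

Suppose first that $N\le d+1$. Enlarging $N$, we may assume $N=d+1$. Apply Theorem \ref{thm:rigid} to the affine neighbourhoods of $x$ in $\A^{d+1}$ and pass to the limit. This shows that $R$ has the same cohomology as the henselization of $\cO_{\A^{d+1},x}$ along $X$. That ring is a filtered colimit of local rings of smooth varieties, so its cohomology vanishes above the weight.

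In general we use induction on $\dim X$. Choose a general linear map $\lambda:\A^N\to\A^{d+1}$; it is finite on $X$. Put $X_1=\lambda(X)$. The directions of the lines joining a given geometric point of $X$ to the other points of $X$ form a subset of $\P^{N-1}$ of dimension at most $d$, while $\P(\ker\lambda)$ has codimension $d+1$. So we may assume that $x$ is the only point of $X$ above $\lambda(x)$. Imposing the same condition at one smooth point of each component, and avoiding the tangent directions there, we also make $X\to X_1$ birational.

Thus $X\to X_1$ is an isomorphism outside a closed subset $Y_1\subset X_1$ whose preimage $Y$ has smaller dimension than $X$. Localize at $\lambda(x)$. Descent gives an exact sequence, with coefficients $\Lambda(n)$,
\[
H^m(\cO_{X_1,\lambda(x)})\to H^m(R)\oplus H^m(\cO_{Y_1,\lambda(x)})
\to H^m(\cO_{Y,x}).
\]
The first term vanishes by the case already treated, and the last by induction.
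\end{proof}

\section{Descent and homotopy invariance}\label{sec:descent}

For every local ring $R$ containing $1/2$, there is a natural isomorphism
\begin{equation}\label{eq:milnor}
I^n(R)/I^{n+1}(R)\cong H^n_{\et}(R,\Z/2).
\end{equation}
This is Milnor's conjecture for local rings. See \cite{Kerz} for rings containing an infinite field, which is the case we need, and \cite{Jac18} in general.

\begin{proof}[Proof of Theorem \ref{thm:descent}]
Let $\tau$ be the nonzero element of $H^0(k,\Lambda(1))$, and define
\[
C_n(T)=\operatorname{cone}\bigl(\tau:R\Gamma(T,\Lambda(n-1))\to
R\Gamma(T,\Lambda(n))\bigr)[n].
\]
By (a), the presheaf of complexes $C_n$ is homotopy invariant and satisfies cdh descent.

Let $R$ be a local ring of a variety of dimension at most $d$. Both $n-1$ and $n$ are at least $d+1$. By (b) and Corollary \ref{cor:vanish}, the two complexes defining $C_n(R)$ are the truncations of $R\Gamma_{\et}(R,\Lambda)$ in degrees $\le n-1$ and $\le n$. So $C_n(R)$ is the group $H^n_{\et}(R,\Lambda)$, placed in degree $0$. By Zariski descent and \eqref{eq:milnor}, we obtain a natural equivalence
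\[
C_n(T)\simeq R\Gamma_{\mathrm{Zar}}(T,\cI^n/\cI^{n+1})
\qquad(\dim T\le d).
\]
This proves (i) and (ii) for $\cI^n/\cI^{n+1}$. By induction they hold for $\cI^n/\cI^N$ for every $N>n$.

Now suppose that no residue field of $X$ is formally real. Equivalently, $-1$ is a sum of squares on each affine open subset. This condition, together with the morphisms in (i) and (ii), descends to a finitely generated subfield of $k$. The cohomology of $\cI^n$ commutes with the colimit over such subfields, so we may assume that $k$ is finitely generated.

The residue fields of $X$, $X'$, $Y$, $Y'$ and $V$ are then nonreal and of bounded transcendence degree over $\mathbb Q$. Their $2$-cohomological dimensions are therefore bounded. By \eqref{eq:milnor} and the Hauptsatz, there is an $N>n$ such that $I^N$ vanishes for all these fields. We may also take $2^{N-1}>d$. Theorem \ref{thm:inj}(i) now shows that $\cI^N=0$ on each of the five schemes. Hence $\cI^n=\cI^n/\cI^N$, and the result follows.
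\end{proof}

\end{document}
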